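\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\1}{\mathbf 1}
\newcommand{\lra}{\longrightarrow}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Diffusion determines the quasi-topology]{A short proof that diffusion determines the quasi-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
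Lenz, Schmidt and Wirth proved that an order isomorphism intertwining the semigroups of two irreducible quasi-regular Dirichlet forms comes from a quasi-homeomorphism of the state spaces. We give a short proof of this theorem. Countably many functions in the form domains serve as homogeneous coordinates on both spaces, and the quasi-homeomorphism matches points with proportional coordinates. The argument needs no excessive functions, no local Dirichlet spaces, no reduction to regular forms and no Gelfand theory. It also shows that irreducibility can be dropped without any assumption in its place.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The spectrum of the Laplacian does not determine a planar domain. This is the answer that Gordon, Webb and Wolpert \cite{GWW} gave to the question of Kac \cite{Kac}. Arendt \cite{Are} found that the answer changes if the operator intertwining the two heat semigroups is required to be an order isomorphism instead of a unitary. Results of the same kind were then obtained for manifolds \cite{ABE} and for graphs \cite{KLSW}.

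Lenz, Schmidt and Wirth \cite{LSW} took up the problem for general Dirichlet forms. Every order isomorphism $U\colon L^2(X_1,m_1)\lra L^2(X_2,m_2)$ has the shape $Uf=h\cdot(f\circ\tau)$, where the \emph{scaling} $h$ and the \emph{transformation} $\tau$ are merely measurable. The central result of their article, \cite[Theorem~3.11]{LSW}, states that $\tau$ has a version which is a quasi-homeomorphism, unique up to a polar set, whenever $U$ intertwines the semigroups of two irreducible quasi-regular Dirichlet forms. Their results on intrinsic and resistance metrics are built on this theorem. Our aim is to give it a simpler proof.

Much of the original proof is concerned with the scaling. After showing that $U$ is a multiple of a unitary, one proves that $h$ is excessive, that it therefore lies in a local Dirichlet space and has a quasi-continuous version, and that this version vanishes only on a polar set. One then passes to regular forms by the theorem of Chen, Ma and R\"ockner \cite{CMR}, divides by $h$, and recovers the points of $X_1$ as characters of $C_0(X_1)$. A second run of the construction yields the inverse map.

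Later work has addressed reducible forms. Dello Schiavo and Wirth \cite{DW} treat unitary $U$ by means of ergodic decompositions. Li and Lin \cite{LL} obtain a quasi-homeomorphism if $U$ is unitary or if the transition function is absolutely continuous, and they refer to the argument of \cite{LSW} for its construction. We are not aware of a different proof in the literature.

Our starting point is that nothing has to be known about $h$. For any sequence $(f_n)$ and almost every $y$, the vectors
\[
(f_n(\tau(y)))_{n\in\IN}\qquad\text{and}\qquad (Uf_n(y))_{n\in\IN}
\]
are proportional. Hence almost all of the graph of $\tau$ lies in the set of solutions $(x,y)$ of the equations
\[
f_n(x)\,Uf_l(y)=f_l(x)\,Uf_n(y),\qquad n,l\in\IN,
\]
in which $h$ does not occur. For suitable $f_n$ in the form domain, and after removal of polar sets, this solution set is the graph of a bijection. It meets the products of the members of two compact nests in compact sets, and a bijection with compact graph is a homeomorphism. This gives continuity, injectivity and continuity of the inverse in one step. The result (Theorem~\ref{main}) holds for all quasi-regular forms and all intertwining order isomorphisms. The regularity of $h$ is now a consequence (Corollary~\ref{scaling}).

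Several ingredients have a history. Embedding the members of a compact nest by countably many quasi-continuous functions is the device behind the regularization of quasi-regular forms \cite{CMR,MR}. Nests of measurable sets were studied by Ariyoshi and Hino \cite{AH} and by Schmidt \cite{Sch}, and the transport of closed nests by $U$ is used in \cite{LSW}. For spaces of continuous functions, linear independence of point evaluations and quotients of functions are familiar tools for weighted composition operators, see \cite{Bil}. For Sobolev spaces, related representation theorems are due to Biegert \cite{Bie}. Finally, the case of unitary $U$ with $h=1$ is essentially Fukushima's theorem on equivalent Dirichlet spaces, see \cite[Theorem~A.4.2]{FOT} and \cite[Theorem~8.2]{CF}. None of these results is assumed here. The potential theory we use consists of two textbook facts, stated as (F1) and (F2) below.

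Section~\ref{sec-measurable} contains two lemmas from the measurable setting. In Section~\ref{sec-coordinates} we choose the coordinates, and in Section~\ref{sec-main} we prove the theorem.

\section{Order isomorphisms and measurable nests}\label{sec-measurable}

In this section we fix the setting and show that nests of measurable sets can be intersected and can be transported by intertwining order isomorphisms.

\medskip

As in \cite{LSW}, the spaces $X,X_1,X_2$ are Polish and carry fully supported $\sigma$-finite Borel measures $m,m_1,m_2$. Functions are real-valued. A \emph{Dirichlet form} is a densely defined, closed, nonnegative symmetric form $Q$ on $L^2(X,m)$ on which the normal contractions operate. This means that $C\circ f\in D(Q)$ and $Q(C\circ f)\leq Q(f)$ whenever $f\in D(Q)$ and $C\colon\IR\lra\IR$ is $1$-Lipschitz with $C(0)=0$. We always equip $D(Q)$ with the Hilbert norm $\norm{f}_Q=(Q(f)+\norm{f}_2^2)^{1/2}$.

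Let $L\geq0$ be the self-adjoint operator of $Q$ and $T_t=e^{-tL}$ its semigroup. By the spectral theorem,
\begin{equation}\label{eq-S}
S=(1+L)^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-t}\,T_t\,dt
\end{equation}
is a unitary map from $L^2(X,m)$ onto $D(Q)$, the integral being taken in the strong sense on $L^2(X,m)$. In particular, $D(Q)$ is separable.

For a Borel set $A$ let $D_A$ be the space of all $f\in D(Q)$ that vanish almost everywhere (a.e.) outside $A$. We call an ascending sequence $(A_k)$ of Borel sets a \emph{measurable nest} if $\bigcup_kD_{A_k}$ is dense in $D(Q)$. For ascending sequences this property is not affected by null sets. The complement of $\bigcup_kA_k$ is then null, since all elements of $D(Q)$, and hence of $L^2(X,m)$, vanish a.e.\ on it.

Density will be checked by the following standard observation.
\begin{itemize}
\item[(W)] Let $V\subset D(Q)$ be a subspace. If a $\norm{\cdot}_Q$-bounded sequence in $V$ converges in $L^2$ to $f$, then $f$ belongs to the closure $\overline V$ of $V$ in $D(Q)$.
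\end{itemize}
Indeed, a subsequence converges weakly in the Hilbert space $\overline V$, hence weakly in $L^2$, so that its limit is $f$.

The first lemma is known (cf.\ \cite{AH,Sch}), and we include its short proof.

\begin{lemma}[Intersection of nests]\label{intersection}
If $(A_k)$ and $(B_k)$ are measurable nests, then so is $(A_k\cap B_k)$.
\end{lemma}
\begin{proof}
Since $f=f_+-f_-$, it suffices to approximate nonnegative $f\in D(Q)$. Take $a_j\in\bigcup_kD_{A_k}$ and $b_j\in\bigcup_kD_{B_k}$ converging to $f$ in $D(Q)$. The functions
\[
\abs{a_j}\wedge\abs{b_j}=\tfrac12\Bigl(\abs{a_j}+\abs{b_j}-\bigl\lvert\abs{a_j}-\abs{b_j}\bigr\rvert\Bigr)
\]
belong to $\bigcup_kD_{A_k\cap B_k}$, have form norm at most $\norm{a_j}_Q+\norm{b_j}_Q$, and converge to $f$ in $L^2$. Now apply (W).
\end{proof}

An \emph{order isomorphism} is a linear bijection $U\colon L^2(X_1,m_1)\lra L^2(X_2,m_2)$ such that $Uf\geq0$ if and only if $f\geq 0$. Being positive, $U$ and $U^{-1}$ are bounded \cite[Theorem~4.3]{AB}. The \emph{scaling} and the \emph{transformation} of $U$ are the a.e.\ unique Borel maps $h\colon X_2\lra(0,\infty)$ and $\tau\colon X_2\lra X_1$ such that
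\begin{equation}\label{eq-U}
Uf=h\cdot(f\circ\tau)\quad\text{a.e.}
\end{equation}
for every square integrable Borel function $f$. Their existence is the classical Lamperti-type representation, see \cite[Proposition~5.1]{Wei} or \cite[Proposition~3.2]{DW}.

For a Borel set $A\subset X_1$ we have $U(\1_Af)=\1_{\tau^{-1}(A)}Uf$. As $U$ is injective, this gives
\begin{equation}\label{eq-zero}
f=0\text{ a.e.\ on }A\quad\Longleftrightarrow\quad Uf=0\text{ a.e.\ on }\tau^{-1}(A).
\end{equation}
Taking $f$ strictly positive, we see that $A$ is null if and only if $\tau^{-1}(A)$ is null.

Given Dirichlet forms $Q_i$ on $L^2(X_i,m_i)$, we say that $U$ \emph{intertwines} their semigroups if $UT^{(1)}_t=T^{(2)}_tU$ for all $t\geq0$.

\begin{lemma}[Transport of nests]\label{transport}
An order isomorphism $U$ intertwining the semigroups of $Q_1$ and $Q_2$ restricts to a linear homeomorphism from $D(Q_1)$ onto $D(Q_2)$. An ascending sequence $(A_k)$ of Borel subsets of $X_1$ is a measurable nest for $Q_1$ if and only if $(\tau^{-1}(A_k))$ is a measurable nest for $Q_2$.
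\end{lemma}
\begin{proof}
Let $S_i$ be the operator \eqref{eq-S} for $Q_i$. The integral formula gives $US_1=S_2U$. Thus $U|_{D(Q_1)}=S_2US_1^{-1}$, which proves the first claim. By \eqref{eq-zero} this homeomorphism maps $D_{A_k}$ onto $D_{\tau^{-1}(A_k)}$, which proves the second.
\end{proof}

\section{Coordinates for quasi-regular forms}\label{sec-coordinates}

In this section the topology enters. We recall the definition of quasi-regularity and deduce that, outside a polar set, points can be told apart by the zero sets of countably many functions in the form domain (Lemma~\ref{coordinates}).

\medskip

A \emph{nest} is a measurable nest of closed sets. A set is \emph{polar} if it is disjoint from all members of some nest, and \emph{quasi-everywhere} (q.e.) means outside a polar set. A map on $X$ is \emph{quasi-continuous} if its restrictions to the members of some nest are continuous. We take quasi-continuous functions to be Borel, as we may after setting them to zero outside the union of such a nest. A map $\Phi\colon X_2\lra X_1$ is a \emph{quasi-homeomorphism} if there are nests $(F^i_k)$ in $X_i$ such that $\Phi$ maps $F_k^2$ homeomorphically onto $F^1_k$ for every $k$.

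The form $Q$ is \emph{quasi-regular} if it has a nest of compact sets, the elements with a quasi-continuous version are dense in $D(Q)$, and some countable family of quasi-continuous functions in $D(Q)$ separates the points outside a polar set.

\begin{remark}
These are the definitions of \cite{MR}. In \cite{LSW} a nest is an ascending sequence of arbitrary sets whose complements have capacity tending to zero. For closed sets this is equivalent to the definition above \cite[Theorem~III.2.11]{MR}. As the capacity is an outer one, every such sequence can be shrunk to a nest of closed sets. So the two conventions lead to the same polar sets, quasi-continuous maps, quasi-homeomorphisms and quasi-regular forms.
\end{remark}

We need two basic facts about a quasi-regular form $Q$.
\begin{itemize}
\item[(F1)] Every element of $D(Q)$ has a quasi-continuous version \cite[Proposition~IV.3.3]{MR}.
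\item[(F2)] For countably many quasi-continuous functions there is a single nest on whose members all of them are continuous \cite[Proposition~III.3.3]{MR}.
\end{itemize}
By Lemma~\ref{intersection}, the nest in (F2) can be chosen to consist of compact sets that avoid a prescribed polar set.

\begin{lemma}[Separation by zero sets]\label{coordinates}
Let $Q$ be quasi-regular. There are a countable family $\cC$ of quasi-continuous functions in $D(Q)$ and a polar set $N$ with the following properties.
\begin{enumerate}[(a)]
\item For every $x\in X\setminus N$, some $f\in\cC$ does not vanish at $x$.
\item For any two distinct points of $X\setminus N$, some $f\in\cC$ vanishes at exactly one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
By separability, (F1) and quasi-regularity, there is a dense sequence $(u_n)$ in $D(Q)$ of quasi-continuous functions that separates the points outside a polar set. By (F2) there is a nest $(K_k)$ avoiding this polar set such that every $u_n|_{K_k}$ is continuous. Put
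\[
A_k=\{x\in X\mid \max_{n\leq k}\abs{u_n(x)}\geq1/k\}.
\]
For $k\geq n$, the normal contraction $\operatorname{sgn}(u_n)(\abs{u_n}-1/k)_+$ of $u_n$ belongs to $D_{A_k}$, and it converges to $u_n$ in $L^2$ as $k\to\infty$. By (W), $(A_k)$ is a measurable nest. The sets $K_k\cap A_k$ are closed, so they form a nest by Lemma~\ref{intersection}. Let $N$ be the complement of their union and
\[
\cC=\{(\pm u_n-r)_+\mid n\in\IN,\ r\in\IQ,\ r>0\}.
\]
At every $x\notin N$ some $u_n$ is nonzero, which gives (a). If $x,x'\notin N$ are distinct, then $u_n(x)\neq u_n(x')$ for some $n$. After exchanging the two points if necessary, one of the functions $u=\pm u_n$ satisfies $u(x)>\max\{u(x'),0\}$. For rational $r$ strictly between these two numbers, $(u-r)_+$ vanishes at $x'$ but not at $x$. This gives (b).
\end{proof}

\section{Regularity of the transformation and the scaling}\label{sec-main}

In this section we prove the main result (Theorem~\ref{main}), which for irreducible forms is \cite[Theorem~3.11]{LSW}. Afterwards we read off the regularity of the scaling.

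\medskip

\begin{theorem}[The transformation is a quasi-homeomorphism]\label{main}
For $i\in\{1,2\}$ let $Q_i$ be a quasi-regular Dirichlet form on $L^2(X_i,m_i)$. Suppose that the order isomorphism $U\colon L^2(X_1,m_1)\lra L^2(X_2,m_2)$, with transformation $\tau$, intertwines their semigroups. Then there is a quasi-homeomorphism $\tilde\tau\colon X_2\lra X_1$ with $\tilde\tau=\tau$ a.e., and any two such maps agree q.e.
\end{theorem}
\begin{proof}
Let $\cC_i$ and $N_i$ be given by Lemma~\ref{coordinates} for $Q_i$. By Lemma~\ref{transport} and (F1) there are sequences of quasi-continuous functions $f_n\in D(Q_1)$ and $g_n\in D(Q_2)$ with $g_n=Uf_n$ a.e., such that the $f_n$ include all of $\cC_1$ and the $g_n$ include all of $\cC_2$. By (F2) there are nests $(K^i_k)$ of compact subsets of $X_i\setminus N_i$ such that all restrictions $f_n|_{K^1_k}$ and $g_n|_{K^2_k}$ are continuous. Put $Y_i=\bigcup_kK^i_k$ and
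\[
R=\{(x,y)\in Y_1\times Y_2\mid f_n(x)g_l(y)=f_l(x)g_n(y)\text{ for all }n,l\in\IN\}.
\]

\emph{Step 1: The projections $\pi_i\colon R\lra X_i$ are injective.}
Let $(x,y)\in R$. By Lemma~\ref{coordinates}\,(a) neither of the vectors $(f_n(x))_n$ and $(g_n(y))_n$ is zero. The equations defining $R$ therefore say that each is a nonzero multiple of the other. In particular,
\[
\{n\mid f_n(x)=0\}=\{n\mid g_n(y)=0\}.
\]
By Lemma~\ref{coordinates}\,(b) the left side determines $x$ and the right side determines $y$. Hence each of $x$ and $y$ determines the other.

\emph{Step 2: Construction of $\tilde\tau$.}
Define $\tilde\tau=\pi_1\circ\pi_2^{-1}$ on $\pi_2(R)$ and $\tilde\tau=\tau$ elsewhere. The set $R_k=R\cap(K_k^1\times K^2_k)$ is closed in $K^1_k\times K^2_k$ and thus compact. By Step~1, $\pi_i$ maps it homeomorphically onto the compact set $F^i_k=\pi_i(R_k)$. So the sequences $(F^i_k)$ are ascending, and $\tilde\tau$ maps $F^2_k$ homeomorphically onto $F^1_k$.

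\emph{Step 3: We have $\tilde\tau=\tau$ a.e., and the $(F^i_k)$ are nests.}
The sets $Y_2$ and $\tau^{-1}(Y_1)$ have null complements. Together with \eqref{eq-U}, this shows that $(\tau(y),y)\in R$ for almost every $y$. For each such $y$, Step~1 yields $\tilde\tau(y)=\tau(y)$ as well as
\[
y\in F^2_k\quad\Longleftrightarrow\quad(\tau(y),y)\in R_k\quad\Longleftrightarrow\quad\tau(y)\in F^1_k.
\]
Thus, up to null sets,
\[
F^2_k=K^2_k\cap\tau^{-1}(K^1_k)=\tau^{-1}(F^1_k).
\]
The sets in the middle form a measurable nest by Lemmas~\ref{transport} and~\ref{intersection}. Hence $(F^2_k)$ is a nest, and so is $(F^1_k)$, again by Lemma~\ref{transport}. Therefore $\tilde\tau$ is a quasi-homeomorphism.

\emph{Step 4: Uniqueness.}
Let $\Phi,\Phi'$ be quasi-continuous maps from $X_2$ to a metrizable space with $\Phi=\Phi'$ a.e. By Lemma~\ref{intersection} both are continuous on the members of one nest $(E_k)$. The sets $E_k\cap\{\Phi=\Phi'\}$ are closed and ascending, and they differ from $E_k$ by null sets. So they form a nest, and $\Phi=\Phi'$ q.e.
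\end{proof}

\begin{remark}
The semigroups entered only through the first claim of Lemma~\ref{transport}. By the closed graph theorem, that claim holds for every order isomorphism with $UD(Q_1)=D(Q_2)$. So this equality of domains is already enough for the theorem.
\end{remark}

For irreducible forms the following properties are known from \cite[Section~3]{LSW}, where the first of them is established on the way to the theorem. Here they follow from the construction.

\begin{corollary}[Regularity of the scaling]\label{scaling}
Under the assumptions of Theorem~\ref{main}, the scaling has a strictly positive quasi-continuous version $\tilde h$. If $f\in D(Q_1)$, and $\tilde f$ and $\widetilde{Uf}$ are quasi-continuous versions of $f$ and $Uf$, then $\tilde f\circ\tilde\tau$ is quasi-continuous and
\[
\widetilde{Uf}=\tilde h\cdot(\tilde f\circ\tilde\tau)\quad\text{q.e.}
\]
\end{corollary}
\begin{proof}
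We keep the notation of the previous proof. By Step~1, for $y\in\pi_2(R)$ there is a unique $c(y)\neq0$ with $g_n(y)=c(y)f_n(\tilde\tau(y))$ for all $n$. The relatively open sets $F_k^2\cap\{f_n\circ\tilde\tau\neq0\}$, $n\in\IN$, cover $F^2_k$, and on the $n$-th of them $c=g_n/(f_n\circ\tilde\tau)$. So $c|_{F^2_k}$ is continuous. Moreover, $c=h$ a.e.\ by \eqref{eq-U} and Step~3. Thus we can take $\tilde h=\abs c$ on $\pi_2(R)$ and $\tilde h=1$ elsewhere.

Let $\tilde f$ be continuous on the members of a nest $(E_k)$. The sets $F^2_k\cap\tilde\tau^{-1}(E_k)$ are closed and agree with $F^2_k\cap\tau^{-1}(E_k)$ up to null sets. They form a nest by Lemmas~\ref{transport} and~\ref{intersection}, and $\tilde f\circ\tilde\tau$ is continuous on each of them. Both sides of the asserted identity are therefore quasi-continuous. They agree a.e., and hence q.e.\ by Step~4.
\end{proof}

\end{document}
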